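\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\br}[1]{\big\langle #1\big\rangle}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bn}{{\boldsymbol\nu}}
\newcommand{\bet}{{\boldsymbol\eta}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Z}{{\cal Z}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Non-stationary difference equations for $q$-Virasoro conformal blocks\\[1mm] and for affine Laumon quivers of any rank and length}

\bigskip
ABSTRACT
\end{center}

{\footnotesize
Shakirov proposed a non-stationary difference equation for the five-point $q$-Virasoro conformal block with one degenerate field, and proved it for one value of the four mass parameters. Awata, Hasegawa, Kanno, Ohkawa, Shakirov, Shiraishi and Yamada showed that the rank 2 affine Laumon function solves an equivalent equation, and conjectured a generalization to rank $N$. We prove Shakirov's statement for all masses and the rank $N$ conjecture for all $N$. More generally, for a linear quiver with any number of $U(N)$ nodes we give an explicit system of non-stationary equations and prove that the affine Laumon partition function is its only normalized solution. The main tool is Kajihara's Euler transformation.
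}

\section{Introduction}

A Virasoro conformal block with a degenerate field obeys the differential equation of Belavin, Polyakov and Zamolodchikov \cite{BPZ}. Blocks of the $q,t$-deformed Virasoro algebra \cite{SKAO} are described, through the five-dimensional AGT correspondence \cite{AGT,AY}, by instanton series. For the series $\Psi(\Lambda,x)$ that represents the five-point block with one degenerate field, Shakirov \cite[Theorem 20]{Sh} found the equation
\begin{align}
\Psi(t\Lambda,x)={\cal A}_1\ \widehat\gamma\ {\cal A}_2\ \widehat\gamma\ {\cal A}_3\ \Psi\Big(\Lambda,\frac{x}{tqQ}\Big),\qquad \widehat\gamma\,x^n=q^{n(n+1)/2}x^n,
\label{Sh}
\end{align}
where the ${\cal A}_i$ are infinite products depending on four masses $T_1,\dots,T_4$. The proof in \cite{Sh} covers one point in the space of masses. The general statement was tested by series expansion, and it is recorded as a conjecture in \cite{I}, where (\ref{Sh}) is identified with the quantized $q$-Painlev\'e VI equation.

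Later progress concerns a different series, the partition function $\psi$ of the affine Laumon space. Awata, Hasegawa, Kanno, Ohkawa, Shakirov, Shiraishi and Yamada \cite{II} proved that in rank $N=2$ it solves an equation gauge equivalent to (\ref{Sh}), using Jackson integral solutions of the quantum Knizhnik--Zamolodchikov equation. They also announced a relation of $\Psi$ to such integrals, with details deferred; we have not found a published proof of (\ref{Sh}) for $\Psi$ itself. In \cite{III} they proposed an equation for every rank,
\begin{align}
\psi=q^{\Delta/2}\,{\cal A}_L\,{\cal A}_C\,{\cal A}_R\,q^{\Delta/2}\,{\sf T}\,\psi .
\label{glN}
\end{align}
This is their Conjecture 1.6. It was known for $N\le2$ and checked to finite order for $N=3,4,5$. Its limit without matter is Shiraishi's non-stationary affine Toda equation \cite{Shi}, which was recently proved for all $N$ by Di Francesco and Kedem \cite{DFK}. In four dimensions the corresponding differential equation was established by Nekrasov and Tsymbaliuk \cite{NT}.

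In this paper we prove both (\ref{glN}) and (\ref{Sh}), with all parameters generic (Theorems 12 and 13). Both come from a more general result, Theorem 10. It concerns the affine Laumon function of a linear quiver with $r$ nodes $U(N)$, which corresponds to a sphere with $r+3$ punctures. For each of the $r+1$ simple punctures we obtain a non-stationary equation built from quantum dilogarithms, and together these equations determine the function. The case $r=1$ gives (\ref{glN}). To reach (\ref{Sh}) we show in addition that $\Psi$ equals the rank 2 function $\psi$ times an explicit infinite product (Theorem 8).

The method is to move sums over horizontal strips from one node of the quiver to the next. Each move is an instance of Kajihara's transformation \cite{Kaj}, and the shift in time appears in the residue of the same transformation at its first pole. The view of a bifundamental multiplet as an intertwiner goes back to \cite{Neg,CNO}. Kajihara's transformation was recognized as a wall-crossing formula for vortex partition functions in \cite{OS,Yo}. In the proof of Theorem 8 we sum over one node with the other node fixed, as was done in four dimensions in \cite{JN}, and we use the device of \cite{II} of truncating the masses and continuing polynomially.

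\section{The conformal block and the affine Laumon functions}

Parameters are independent indeterminates and series are formal, unless stated otherwise. Put $\Exp[f]=\exp\sum_{n\ge1}f^{(n)}/n$, where $f^{(n)}$ is $f$ with every variable raised to the power $n$. We use the series
\[
\varphi(z)=\Exp\Big[\frac{-z}{1-q}\Big]=(z;q)_\infty,\qquad \Phi(z)=\Exp\Big[\frac{-z}{(1-q)(1-t)}\Big]=\varphi(z)\Phi(tz),
\]
the symbols $(z)_n=\varphi(z)/\varphi(q^nz)$ for $n\in\mathbb Z$, and the $q$-binomial theorem $\varphi(\rho z)/\varphi(z)=\sum_{n\ge0}z^n(\rho)_n/(q)_n$.

\paragraph{Definition 1.} A \emph{character} is a finite sum $X=\sum n_ww$ of monomials $w$ in the parameters, with $n_w\in\mathbb Z$. Put
\[
\rk X=\sum n_w,\qquad \det X=\prod w^{n_w},\qquad \br X=\prod(1-w)^{n_w}.
\]
The last product is defined when the constant term of $X$ is non-negative, and it takes sums to products. A star denotes inversion of all parameters. We will often use
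\begin{align}
\br X=(-1)^{\rk X}\det X\ \br{X^*}.
\label{flip}
\end{align}

\paragraph{Definition 2. \cite{Sh}} Let $v=q^{1/2}t^{-1/2}$. The degenerate five-point block is the sum over four partitions
\begin{align}
\Psi(\Lambda,x)=\sum_{\nu_1,\nu_2,\mu_1,\mu_2}{\mathfrak p}_1^{|\nu_1|+|\nu_2|}{\mathfrak p}_2^{|\mu_1|+|\mu_2|}\prod_{a,b=1}^2
\frac{{\cal N}_{\varnothing,\nu_b}(v{\mathfrak f}^+_a/{\mathfrak n}_b)\,{\cal N}_{\nu_a,\mu_b}(t{\mathfrak n}_a/{\mathfrak m}_b)\,{\cal N}_{\mu_b,\varnothing}(v{\mathfrak m}_b/{\mathfrak f}^-_a)}
{{\cal N}_{\nu_a,\nu_b}({\mathfrak n}_a/{\mathfrak n}_b)\,{\cal N}_{\mu_a,\mu_b}({\mathfrak m}_a/{\mathfrak m}_b)},
\label{Psi}
\end{align}
where
\begin{gather*}
{\mathfrak p}_1=\frac{T_2x}{v},\quad {\mathfrak p}_2=\frac{T_4\Lambda}{vtx},\quad {\mathfrak n}=(1,Q),\quad {\mathfrak m}=(1,tQ),\quad {\mathfrak f}^+=(T_1Q,T_2^{-1}),\quad {\mathfrak f}^-=(T_3^{-1},T_4tQ),\\
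{\cal N}_{\lambda,\eta}(z)=\prod_{(p,s)\in\lambda}\big(1-zq^{\lambda_p-s}t^{\eta'_s-p+1}\big)\prod_{(p,s)\in\eta}\big(1-zq^{s-1-\eta_p}t^{p-\lambda'_s}\big).
\end{gather*}
Here $(p,s)$ is the box in row $p$ and column $s$. With $\chi_\lambda=\chi_\lambda(\kappa)=\sum_{(p,s)\in\lambda}q^{s-1}\kappa^{p-1}$ one has the standard identity \cite{NY}
\begin{align}
\chi_\lambda+\frac{\chi_\eta^*}{q\kappa}-(1-q^{-1})(1-\kappa^{-1})\chi_\lambda\chi_\eta^*
=\sum_{(p,s)\in\lambda}q^{\lambda_p-s}\kappa^{p-1-\eta'_s}+\sum_{(p,s)\in\eta}q^{s-1-\eta_p}\kappa^{\lambda'_s-p}.
\label{armleg}
\end{align}
By transposition it also holds with the two ranges of summation exchanged. If $X$ is this character at $\kappa=t^{-1}$, then ${\cal N}_{\lambda,\eta}(z)=\br{zX}$.

\paragraph{Definition 3.} Fix $N\ge1$. The index $i\in\mathbb Z/N$ is called a colour. A \emph{tuple} $\bl$ consists of partitions $\lambda^{(i)}$ and parameters $b_i$, the framing. The box $(p,s)$ of $\lambda^{(i)}$ has weight $b_iq^{s-1}\kappa^{p-1}$ and colour $i+p-1$. Let $V_i$ be the sum of the weights of all boxes of colour $i$. The vector $k=(k_i)$, $k_i=\rk V_i$, is the \emph{degree} of $\bl$. Put
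\begin{gather}
\delta_i(k)=k_i-k_{i-1},\qquad \Delta(k)=\frac12\sum_i\delta_i^2,\qquad \tau_i=\frac{\kappa b_i}{b_{i+1}},\qquad \Omega(k)=q^{\Delta(k)}\prod_i\tau_i^{k_i},\nonumber\\
H_i=b_i-(1-q)(V_i-\kappa V_{i-1}),\qquad h_i=\det H_i=b_iq^{\delta_i}.
\label{H}
\end{gather}
The character $H_i$ has rank 1. Summing along the rows, and identifying boxes with their weights, gives
\begin{align}
H_i=\sum(\text{addable boxes of colour }i)-q\kappa\sum(\text{removable boxes of colour }i-1).
\label{corners}
\end{align}
For two tuples $\bl,\bn$, with primes referring to $\bn$, put
\begin{align}
E(\bl,\bn)=\sum_i\Big(V_iH_i'^*+\frac{b_{i+1}V_i'^*}{q\kappa}\Big)=\sum_i\Big(\frac{V_i}{b_i'}+\frac{H_{i+1}V_i'^*}{q\kappa}\Big).
\label{E}
\end{align}
This is the character of the usual orbifold Nekrasov factor. Indeed, it is obtained by multiplying (\ref{armleg}) for $(\lambda^{(i)},\nu^{(j)})$ by $b_i/b'_j$, keeping the powers of $\kappa$ congruent to $j-i$ modulo $N$, and summing over $i,j$. In particular $E(\bl,\bl)$ has no constant term.

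\paragraph{Definition 4.} Fix $r\ge1$ and framings $b_{a,i}$ for $0\le a\le r+1$. The affine Laumon function of the linear quiver is
\begin{align}
\Z=\sum_{\bl_1,\dots,\bl_r}\frac{\prod_{a=0}^r\br{E(\bl_a,\bl_{a+1})}}{\prod_{a=1}^r\br{E(\bl_a,\bl_a)}}\ \prod_{a=1}^r\prod_ix_{a,i}^{k_i(\bl_a)}\ =\ \sum_kZ_kx^k,
\label{Z}
\end{align}
where $\bl_a$ has framing $b_{a,i}$ and the tuples $\bl_0,\bl_{r+1}$ are empty. For $0\le a\le r$, let $\Z^{[a]}$ be the result of substituting $b_{c,i}\to\kappa b_{c,i-1}$ and $x_{c,i}\to x_{c,i-1}$ in $\Z$ for all $c\le a$.

Let $\sigma\bl$ be the tuple whose $i$-th partition is $\lambda^{(i-1)}$, with framing $\kappa b_{i-1}$. Then $V_i(\sigma\bl)=\kappa V_{i-1}(\bl)$ and $E(\sigma\bl,\sigma\bn)=E(\bl,\bn)$. So $\Z^{[a]}$ is (\ref{Z}) with the single character $E(\bl_a,\bl_{a+1})$ replaced by $E(\sigma\bl_a,\bl_{a+1})$.

\paragraph{Definition 5.} For $r=1$ write $x_{1,i}=x_i$, $b_{1,i}=b_i$, $b_{0,i+1}=q\kappa b_i/d_i$ and $b_{2,i}=b_i/\bar d_i$, and put
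\begin{align}
\psi=\sum_k\psi_kx^k,\qquad \psi_k=q^{-\Delta(k)/2}\prod_i\Big(\frac{d_i}{q\tau_i}\Big)^{k_i}Z_k .
\label{psi}
\end{align}
This is the function in \cite[Conjecture 1.6]{III}. That paper uses $w^{-1/2}-w^{1/2}$ in place of $1-w$, and expansion parameters $(d_i\bar d_i/q\tau_i)^{1/2}x_i$. The two conventions agree because, by (\ref{E}),
\[
\det\big(E(\varnothing,\bl)+E(\bl,\varnothing)-E(\bl,\bl)\big)=q^{\Delta(k)}\prod_i(q\tau_i\bar d_i/d_i)^{k_i}.
\]

We need two hypergeometric identities. Given $y=(y_1,\dots,y_\ell)$ and $k\in\mathbb Z_{\ge0}^\ell$, write
\[
Y=\sum_jy_j,\qquad S=\sum_jy_j(1+q+\dots+q^{k_j-1}),\qquad |k|=\sum_jk_j,\qquad g_n=(-1)^nq^{-n(n+1)/2}.
\]
Since $(1-q^{-1})S^*-Y^*=-\sum_jq^{-k_j}/y_j$, we have
\begin{align}
g_{|k|}\br{(1-q^{-1})SS^*-SY^*}=\frac{g_{|k|}}{\prod_{j,l}(q^{-k_l}y_j/y_l)_{k_j}}=\prod_{j<l}\frac{q^{k_j}y_j-q^{k_l}y_l}{y_j-y_l}\ \prod_{j,l}\frac1{(qy_j/y_l)_{k_j}}.
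\label{vand}
\end{align}

\paragraph{Proposition 6. \cite[Theorem 1.1]{Kaj}} Let $F=\sum_{l=1}^{\ell+m}c_l-\sum_{j=1}^\ell y_j-\sum_{l=1}^mu_l$ and $\rho=1/\det F$. Put
\[
{\cal K}(F,y;z)=\sum_{k\in\mathbb Z_{\ge0}^\ell}z^{|k|}\,g_{|k|}\br{(1-q^{-1})SS^*+SF^*},
\]
so that the summand is (\ref{vand}) times $z^{|k|}\prod_{j,l}(y_j/c_l)_{k_j}\big/\prod_{j,l}(y_j/u_l)_{k_j}$. Then
\begin{align}
{\cal K}(F,y;z)=\frac{\varphi(\rho z)}{\varphi(z)}\ {\cal K}(F^*,u^{-1};\rho z),\qquad u^{-1}=(u_1^{-1},\dots,u_m^{-1}).
\label{Kaj}
\end{align}

\medskip\noindent
This is Kajihara's Euler transformation, with his numerator parameters collected into the $c_l$. The case $m=0$ follows from $m=1$ by taking $c_{\ell+1}=u_1$. The variables may be specialized freely, provided that no ratio of two of the $y_j,u_l$ becomes an integer power of $q$.

The second identity is a trigonometric relative of the transformations in \cite{LSW,HLNR}; see also \cite{OS}. We include a proof of the form that we need.

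\paragraph{Lemma 7.} Let $\Xi=SY^*-(1-q^{-1})SS^*+S^*/w$ and
\begin{align*}
{\cal I}(y,w;z)&=\sum_kz^{|k|}\br{(t-1)\Xi}=\sum_k(tz)^{|k|}\prod_{j,l}\frac{(tq^{-k_l}y_j/y_l)_{k_j}}{(q^{-k_l}y_j/y_l)_{k_j}}\prod_j\frac{(wy_j/t)_{k_j}}{(wy_j)_{k_j}},\\
{\cal O}(y,w;z)&=\sum_{n\ge0}(t^{\ell+1}z)^n\frac{(q/t)_n}{(q)_n}\prod_j\frac{(wy_j/t)_n}{(wy_j)_n}.
\end{align*}
Then ${\cal I}=\Exp[\beta z]\,{\cal O}$, where $\beta=\dfrac{(t-q)(t-t^\ell)}{(1-q)(1-t)}$.

\paragraph{Proof.} The coefficients of both series are rational in $w$ and finite at $0$ and $\infty$. Their poles are simple and lie at $w=q^{1-a}/y_j$ with $a\ge1$. By symmetry consider $j=1$, and put $\tilde y=(q^ay_1,y_2,\dots,y_\ell)$ and $\tilde w=q/y_1$.

In ${\cal I}$ only the terms with $k_1\ge a$ are singular. For these write $S=S_0+\tilde S$ with $S_0=y_1(1+\dots+q^{a-1})$. Then
\[
\Xi=\Xi\big|_{S=S_0}+\tilde S\tilde Y^*-(1-q^{-1})\tilde S\tilde S^*+\tilde S^*\Big(\frac1w+\frac{y_1(1-q^a)}q\Big),
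\]
and the last bracket equals $1/\tilde w$ at the pole. So the residue of ${\cal I}$ is ${\cal I}(\tilde y,\tilde w;z)$ times the residue of the term $k=(a,0,\dots,0)$. That term is
\[
(t^2z)^a\frac{(q/t)_a}{(q)_a}\frac{(wy_1/t)_a}{(wy_1)_a}\prod_{j>1}\frac{(ty_1/y_j)_a}{(y_1/y_j)_a}.
\]
At the pole $q^aw=\tilde w$, $q^awy_1=q$ and $q^{a+1}=\tilde w\tilde y_1$. Hence the residue of ${\cal O}$ is ${\cal O}(\tilde y,\tilde w;z)$ times the residue of its term $n=a$. These two single terms have equal residues, because $(ty_1/y_j)_a/(y_1/y_j)_a=t^a(wy_j/t)_a/(wy_j)_a$ at the pole.

Write ${\cal I}-\Exp[\beta z]{\cal O}=\sum e_nz^n$. We have $e_0=0$. If $e_0,\dots,e_{n-1}$ vanish identically, the residue formulas show that $e_n$ has no poles in $w$, so it does not depend on $w$. Now ${\cal I}(y,0;z)={\cal I}(y,\infty;tz)$. The same relation holds for $\Exp[\beta z]{\cal O}$ by the choice of $\beta$, since
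\[
{\cal O}(y,0;z)=\Exp\Big[t^\ell\,\frac{t-q}{1-q}z\Big],\qquad {\cal O}(y,\infty;z)=\Exp\Big[\frac{t-q}{1-q}z\Big].
\]
Thus $e_n=t^ne_n$, and $e_n=0$. \qed

\paragraph{Theorem 8.} In Definition 5 take $N=2$, $\kappa=t^{-1/2}$, $b_1=1$, $b_2=Q/\kappa$ and
\begin{align}
d_1=\frac v{T_1Q},\quad \bar d_1=vT_2,\quad d_2=\frac v{T_4},\quad \bar d_2=vtQT_3,\quad x_1=-t^{1/2}T_1x,\quad x_2=-t^{-1/2}T_4\frac\Lambda x .
\label{dict}
\end{align}
Then
\begin{align}
\Psi(\Lambda,x)={\cal G}(\Lambda/x)\ \psi,\qquad {\cal G}(z)=\frac{\Phi(tvT_3z)\,\Phi(vT_4z)}{\Phi(v^3T_3z)\,\Phi(tv^{-1}T_4z)}.
\label{HL}
\end{align}

\paragraph{Proof.} We first write both summands in the same variables. Put
\[
A=\chi_{\nu_1}(t^{-1})+Q\chi_{\nu_2}(t^{-1}),\quad B=t^{-1}\chi_{\mu_1}(t^{-1})+Q\chi_{\mu_2}(t^{-1}),\quad M=(d_1^{-1}+\bar d_1^{-1})A^*+\frac{d_2+\bar d_2}QB.
\]
By (\ref{armleg}), the summand of $\Psi$ is ${\sf w}={\mathfrak p}_1^{\rk A}{\mathfrak p}_2^{\rk B}\br{M-{\cal T}}$ with
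\[
{\cal T}=(1-t)A+\frac{t(1+Q)}qA^*+(t+Q^{-1})B+\frac{1-t}qB^*-(1-q^{-1})(1-t)(AA^*+BB^*-AB^*).
\]
In $\psi$, separate the odd and even rows:
\begin{align}
\lambda^{(1)}=\big((\nu_1)_1,(\mu_1)_1,(\nu_1)_2,(\mu_1)_2,\dots\big),\qquad \lambda^{(2)}=\big((\mu_2)_1,(\nu_2)_1,(\mu_2)_2,(\nu_2)_2,\dots\big).
\label{inter}
\end{align}
Then $V_1=A$, $\kappa V_2=B$, $\tau_1=1/tQ$ and $\tau_2=Q$. Let $J=B-A$ and $\delta=-\rk J$, so that $\Delta=\delta^2$. Apply (\ref{flip}) to the matter factors containing $\bar d_1$ and $d_2$. The summand of $\psi$ becomes
\begin{gather*}
{\sf w}'=\frac{q^{-\delta(\delta-1)/2}}{\det J}\,{\mathfrak p}_1^{\rk A}{\mathfrak p}_2^{\rk B}\br{M-{\cal T}'},\\
{\cal T}'=E(\bl,\bl)=A+\frac{tQ}qA^*+\frac BQ+\frac{B^*}q-(1-q^{-1})(AA^*+BB^*-AB^*-tBA^*).
\end{gather*}
Subtracting, we find
\begin{align}
{\cal T}-{\cal T}'=t\big(J-J^*/q+(1-q^{-1})JJ^*\big).
\label{TT}
\end{align}

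We now fix $\nu_1,\nu_2$ and compare the sums over $\mu=(\mu_1,\mu_2)$. Let $n=(\nu_1)_1$, let $\mu^0_1$ be $\nu_1$ without its first row, and let $\mu^0_2=\nu_2$. Only $\mu\supset\mu^0$ contribute to either sum. For $\psi$ this is clear from (\ref{inter}). For $\Psi$ it follows from the factors ${\cal N}_{\nu_1,\mu_1}(t)\,{\cal N}_{\nu_2,\mu_2}(1)$: if $e\ge0$ and $j$ is minimal with $\lambda_{j+e}>\eta_j$, then the last box in row $j+e$ of $\lambda$ gives a zero factor in ${\cal N}_{\lambda,\eta}(t^e)$.

At $\mu=\mu^0$ we have $J=-(1+q+\dots+q^{n-1})$. Then (\ref{TT}) vanishes and $q^{-\delta(\delta-1)/2}=\det J$. So ${\sf w}$ and ${\sf w}'$ have a common value ${\sf w}_0$ there.

Next we specialize $vT_3=t^{\ell_1}$ and $v/T_4=t^{\ell_2}$, where the integer $\ell_a$ exceeds the length of $\nu_a$. Then $\br M=0$ unless each $\mu_a$ has at most $\ell_a$ rows. Let $\ell=\ell_1+\ell_2$ and $w=q^{1-n}$, and let $y_1,\dots,y_\ell$ be the monomials
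\[
q^{(\mu^0_1)_p}t^{-p}\quad(1\le p\le\ell_1),\qquad Qq^{(\mu^0_2)_p}t^{1-p}\quad(1\le p\le\ell_2).
\]
No ratio of two of $y_1,\dots,y_\ell,1/w$ is a power of $q$. If $\mu$ is obtained by adding $k_j$ boxes to the $j$-th of these rows, then $B=B_0+S$, where $B_0$ is the value at $\mu^0$. Summing along rows gives
\[
t+Q^{-1}-(1-q^{-1})(1-t)B_0^*=(1-t)Y^*+(d_2+\bar d_2)/Q .
\]
Together with $J=S-(1-q^n)/(1-q)$, this yields
\[
(M-{\cal T})-(M-{\cal T})\big|_{\mu^0}=(t-1)\Xi,\qquad {\cal T}-{\cal T}'=t\big(wS/q-S^*/w+(1-q^{-1})SS^*\big).
\]
Also $q^{-\delta(\delta-1)/2}/\det J=g_{|k|}(-q/w)^{|k|}/\det S$. Applying (\ref{flip}) to $S^*/w$, we obtain
\[
{\sf w}={\sf w}_0\,{\mathfrak p}_2^{|k|}\br{(t-1)\Xi},\qquad {\sf w}'={\sf w}_0\,(q{\mathfrak p}_2)^{|k|}g_{|k|}\br{(1-q^{-1})SS^*+SF^*},\qquad F=\frac Yt+\frac q{tw}-Y-\frac1w .
\]

Both sums may be extended to all $k\in\mathbb Z^\ell_{\ge0}$. If $\mu$ is not a pair of partitions, then a factor $(tq^{-k_j}y_{j+1}/y_j)_{k_{j+1}}$ of the first expression vanishes. If (\ref{inter}) is not a pair of partitions, then a factor $(ty_{j+1}/y_j)_{k_{j+1}}$ or $(twy_1/q)_{k_1}$ of the second vanishes. Lemma 7, and Proposition 6 with $u_1=1/w$ and $\rho=t^{\ell+1}/q$, now give
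\[
\sum_\mu{\sf w}={\sf w}_0\Exp[\beta{\mathfrak p}_2]\,{\cal O}(y,w;{\mathfrak p}_2),\qquad \sum_\mu{\sf w}'={\sf w}_0\frac{\varphi(t^{\ell+1}{\mathfrak p}_2)}{\varphi(q{\mathfrak p}_2)}\,{\cal O}(y,w;{\mathfrak p}_2).
\]
Since $t^\ell=v^2T_3/T_4$, it follows that
\[
\sum_\mu{\sf w}=\Exp\Big[\frac{(t^2-q)(1-v^2T_3/T_4)}{(1-q)(1-t)}\,{\mathfrak p}_2\Big]\sum_\mu{\sf w}' .
\]
The coefficient of each power of ${\mathfrak p}_2$ on either side is a polynomial in $vT_3$ and $v/T_4$. The equality holds for all large $\ell_1,\ell_2$, so it holds identically. The exponential is ${\cal G}(\Lambda/x)$ and does not depend on $\nu_1,\nu_2$. Summing over $\nu_1,\nu_2$ gives (\ref{HL}). \qed

\section{Non-stationary difference equations}

\paragraph{Definition 9.} For a monomial $x^k$, $k=(k_1,\dots,k_r)$ with $k_a\in\mathbb Z_{\ge0}^N$, put $k_0=k_{r+1}=0$ and $h_{a,i}(k)=b_{a,i}q^{\delta_i(k_a)}$. Define the diagonal operators
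\[
\widehat\Omega_a\,x^k=\Omega(k_a)\,x^k,\qquad \widehat C_a\,x^k=\prod_i\big(b_{a,i}/b_{a+1,i}\big)_{\delta_i(k_a)-\delta_i(k_{a+1})}\ x^k,
\]
where $\Omega(k_a)$ is formed with the framing $b_{a,i}$. To a series $f=\sum_nf_n(h,\bar h)x^n$, whose coefficients depend on commuting symbols $h_{a,i}$ and $\bar h_{a,i}$, we associate the operator
\[
\widehat f\,x^k=\sum_nf_n\big(h(k),h(k+n)\big)\,x^{k+n}.
\]
In other words, the shift operators $h$ are placed to the right of the variables $x$, and $\bar h$ to the left. Put $\rho_{a,i}=h_{a,i}/\bar h_{a+1,i}$. For $0\le a\le r$ and $\zeta=(\zeta_i)$ define
\begin{align}
{\cal R}_a(\zeta)=\prod_i\prod_{c=a+1}^r\frac{\varphi(\zeta_i\,\pi_{c,i}\,\rho_{c,i+a-c})}{\varphi(\zeta_i\,\pi_{c,i})},\qquad
{\cal L}_a(\zeta)=\prod_i\prod_{c=1}^a\frac{\varphi(q\kappa\,h_{c,i}\,x_{c,i}\cdots x_{a,i}/\zeta_{i+1})}{\varphi(\bar h_{c-1,i+1}\,x_{c,i}\cdots x_{a,i}/\zeta_{i+1})},
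\label{RL}
\end{align}
where $\pi_{c,i}=x_{c,i+a-c}\prod_{a<e<c}x_{e,i+a-e}\,\rho_{e,i+a-e}$. We write ${\cal R}_a(q)$ when all $\zeta_i=q$.

\paragraph{Theorem 10.} For all $N\ge1$, $r\ge1$ and $0\le a\le r$,
\begin{align}
\widehat\Omega_a\,\widehat{\cal R}_a(\rho_a)\ \Z=\widehat C_a\,\widehat{\cal L}_a(\bar h_a)\ \Z^{[a]},\qquad\quad
\widehat\Omega_{a+1}\,\widehat{\cal R}_a(q)\ \Z=\widehat C_a\,\widehat{\cal L}_a(\bar h_{a+1})\ \Z^{[a]}.
\label{main}
\end{align}

\medskip\noindent
For $1\le a\le r$, the operator $\widehat\Omega_a$ is a Gaussian composed with the rescaling $x_{a,i}\to(\kappa b_{a,i}/b_{a,i+1})x_{a,i}$. This rescaling multiplies the instanton parameter $\prod_ix_{a,i}$ by $\kappa^N$, so the equations are non-stationary. We state the consequences first and give the proofs afterwards.

\paragraph{Corollary 11.} The function $\Z$ is the only power series with constant term 1 that satisfies
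\begin{align}
\widehat{\cal L}_a(\bar h_a)^{-1}\,\widehat C_a^{-1}\,\widehat\Omega_a\,\widehat{\cal R}_a(\rho_a)\ \Z=\widehat{\cal L}_a(\bar h_{a+1})^{-1}\,\widehat C_a^{-1}\,\widehat\Omega_{a+1}\,\widehat{\cal R}_a(q)\ \Z,\qquad 0\le a\le r.
\label{closed}
\end{align}

\paragraph{Proof.} The operators $\widehat{\cal L}_a,\widehat{\cal R}_a$ are unitriangular on monomials, so $\Z^{[a]}$ can be eliminated from (\ref{main}). The difference of the two operators in (\ref{closed}) is triangular, and its diagonal entry is a non-zero multiple of $\Omega(k_a)-\Omega(k_{a+1})$. For $k\ne0$ take the least $a$ with $k_{a+1}\neq0$. Then $\Omega(k_a)=1\ne\Omega(k_{a+1})$, so $Z_k$ is determined by coefficients of lower degree. \qed

\paragraph{Theorem 12.} For every $N$, the function $\psi$ satisfies (\ref{glN}), where $\Delta\,x^k=\Delta(k)x^k$, the operator ${\sf T}$ rescales $x_i\to\tau_ix_i$, and
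\[
{\cal A}_L^{-1}x^k=\frac{x^k}{\prod_i\varphi(q^{-\delta_i(k)}x_i)},\qquad {\cal A}_C=\prod_i\frac1{\varphi(d_ix_i)\varphi(\bar d_ix_i)},\qquad {\cal A}_R\,x^k=x^k\prod_i\varphi(q^{\delta_i(k)}d_i\bar d_ix_i).
\]
This is Conjecture 1.6 of \cite{III}, with the Hamiltonian in the normal ordered form of that paper.

\paragraph{Theorem 13.} For generic $q,t,Q,T_1,T_2,T_3,T_4$, the block $\Psi$ satisfies (\ref{Sh}) with
\begin{align*}
{\cal A}_1&=\frac1{\varphi(T_1tvx)}\ \frac{\Phi(T_3t^2v\Lambda/x)}{\Phi(T_3qv\Lambda/x)}\ \frac{\Phi(T_4t^2v\Lambda/x)}{\Phi(T_4t^2v^{-1}\Lambda/x)},\\
{\cal A}_2&=\frac{\varphi(qT_2T_3\Lambda)\,\varphi(tT_1T_4\Lambda)}{\varphi(-T_1T_2x)\,\varphi(-x/Q)\,\varphi(-T_3T_4Qqt\Lambda/x)\,\varphi(-q\Lambda/x)},\\
{\cal A}_3&=\frac1{\varphi(T_2Q^{-1}q^{-1}vx)}\ \frac{\Phi(T_3Qq^2v\Lambda/x)}{\Phi(T_3Qq^2v^{-1}\Lambda/x)}\ \frac{\Phi(T_4Qt^3v\Lambda/x)}{\Phi(T_4Qq^2v^{-1}\Lambda/x)}.
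\end{align*}
This is the full statement of Theorem 20 of \cite{Sh}.

\medskip
The proof of Theorem 10 uses sums over horizontal strips. For tuples with the same framing write $\bl\prec\bmu$ if $\mu^{(i)}_1\ge\lambda^{(i)}_1\ge\mu^{(i)}_2\ge\lambda^{(i)}_2\ge\cdots$ for every $i$. In that case put $S_i=V_i(\bmu)-V_i(\bl)$ and $n_i=n_i(\bmu/\bl)=\rk S_i$, and define
\begin{gather*}
U(\bl,\bmu)=\prod_ig_{n_i}\br{(1-q^{-1})S_iS_i^*-S_iH_i(\bl)^*},\qquad
D(\bl,\bmu)=\prod_ig_{n_i}\Big\langle(1-q^{-1})S_iS_i^*+\frac{S_i^*H_{i+1}(\bmu)}{q\kappa}\Big\rangle.
\end{gather*}
These products are well defined by (\ref{corners}) and (\ref{vand}), because the ratio of two boxes in different rows is never a power of $q$. Let $\widetilde U,\widetilde D$ be $U,D$ multiplied by $\prod_i(-q\kappa)^{n_i}\det S_i$. The two forms of (\ref{E}) give, for any $\bn$,
\begin{align}
E(\bmu,\bn)-E(\bl,\bn)=\sum_iS_iH_i(\bn)^*,\qquad E(\bn,\bmu)-E(\bn,\bl)=\sum_i\frac{S_i^*H_{i+1}(\bn)}{q\kappa}.
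\label{incr}
\end{align}
Add the first formula at $\bn=\bl$ to the second at $\bn=\bmu$. This computes $E(\bmu,\bmu)-E(\bl,\bl)$ and shows that
\begin{align}
\frac{D(\bl,\bmu)}{\br{E(\bmu,\bmu)}}=\frac{U(\bl,\bmu)}{\br{E(\bl,\bl)}},\qquad\text{and likewise for }\widetilde D,\widetilde U.
\label{adj}
\end{align}

In the next two lemmas $\bl$ and $\bn$ have independent framings. Unprimed quantities refer to $\bl$, primed ones refer to $\bn$, and $\rho_i=h_i/h'_i$.

\paragraph{Lemma 14.} As series in variables $z_i$,
\begin{align}
\sum_{\bmu\succ\bl}U(\bl,\bmu)\br{E(\bmu,\bn)}\prod_iz_i^{n_i(\bmu/\bl)}&=\prod_i\frac{\varphi(\rho_iz_i)}{\varphi(z_i)}\sum_{\bet\prec\bn}\br{E(\bl,\bet)}D(\bet,\bn)\prod_i(\rho_iz_i)^{n_{i-1}(\bn/\bet)},\label{right}\\
\sum_{\bmu\succ\bl}\widetilde U(\bl,\bmu)\br{E(\bn,\bmu)}\prod_iz_i^{n_i(\bmu/\bl)}&=\prod_i\frac{\varphi(q\kappa h_iz_i)}{\varphi(h'_{i+1}z_i)}\sum_{\bet\prec\bn}\br{E(\bet,\bl)}\widetilde D(\bet,\bn)\prod_iz_i^{n_i(\bn/\bet)}.\label{left}
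\end{align}

\paragraph{Proof.} Divide (\ref{right}) by $\br{E(\bl,\bn)}$ and use (\ref{incr}). The rows of a horizontal strip are chosen independently, so both sides factor over $i$. We claim that the $i$-th factors are the two sides of (\ref{Kaj}) for $F=H'_i-H_i$, which has $1/\det F=\rho_i$.

Following (\ref{corners}), take for the $y_j$ the addable boxes of $\bl$ of colour $i$. Take for the $u_l$ the removable boxes of $\bn$ of colour $i-1$, multiplied by $q\kappa$. The remaining monomials of $F$ are the $c_l$. This specialization is allowed in Proposition 6. If $y_j$ lies in row $p+1\ge2$ of a partition $\lambda$, then the removable box of row $p$ contributes the factor $(q^{\lambda_{p+1}-\lambda_p})_{k_j}$. So ${\cal K}(F,y;z)$ is a sum over the horizontal strips $S$ of colour $i$ that can be added to $\bl$, and it is the $i$-th factor on the left. In the same way, the addable boxes of $\bn$ cut the dual series down to the polynomial
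\begin{align}
P_i(z):={\cal K}(F^*,u^{-1};z)=\sum_Rz^mg_m\Big\langle(1-q^{-1})RR^*+\frac{R^*(H'_i-H_i)}{q\kappa}\Big\rangle,\qquad m=\rk R,
\label{P}
\end{align}
where $R$ runs over the horizontal strips of colour $i-1$ that can be removed from $\bn$. The $i$-th factor of the sum on the right is $P_i(\rho_iz_i)$. This proves (\ref{right}).

For (\ref{left}), divide by $\br{E(\bn,\bl)}$ and take $F=H'_{i+1}/q\kappa-H_i$. The $y_j$ are as before, the $u_l$ are the removable boxes of $\bn$ of colour $i$, and $1/\det F=q\kappa h_i/h'_{i+1}$. For strips $S,R$ of ranks $n,m$, formula (\ref{flip}) gives
\[
(-q\kappa)^n\det S\,\Big\langle\frac{S^*H'_{i+1}}{q\kappa}\Big\rangle=(h'_{i+1})^n\br{q\kappa SH_{i+1}'^*},\qquad
\frac{(-q\kappa)^m\det R}{\br{RH_i^*}}=\frac{(q\kappa h_i)^m}{\br{R^*H_i}}.
\]
So the $i$-th factors of the two sums are ${\cal K}(F,y;h'_{i+1}z_i)$ and ${\cal K}(F^*,u^{-1};q\kappa h_iz_i)$, and (\ref{Kaj}) applies again. \qed

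\paragraph{Lemma 15.} Let $C=\prod_i(b_i/b'_i)_{\delta_i-\delta'_i}$ and
\[
{\sf R}(\zeta)=\sum_{\bet\prec\bn}\br{E(\bl,\bet)}D(\bet,\bn)\prod_i\zeta_i^{\,n_{i-1}(\bn/\bet)},\qquad
{\sf L}(\zeta)=\sum_{\bet\prec\bl}\br{E(\sigma\bet,\bn)}\widetilde D(\bet,\bl)\prod_i\zeta_i^{-n_{i-1}(\bl/\bet)}.
\]
Then $\Omega\,{\sf R}(\rho)=C\,{\sf L}(h)$ and $\Omega'\,{\sf R}(q)=C\,{\sf L}(h')$.

\paragraph{Proof.} Introduce the rank zero characters
\begin{gather*}
G_i=\frac{H_i-h_i}{1-q^{-1}}=q\Big(V_i-\kappa V_{i-1}-b_i\frac{1-q^{\delta_i}}{1-q}\Big),\\
X_i=\frac{H_iH_i'^*-\rho_i}{1-q}=h_iG_i'^*-\frac{G_i}{qh'_i}+(1-q^{-1})G_iG_i'^* .
\end{gather*}
From (\ref{E}) we get $(1-q)\big(E(\sigma\bl,\bn)-E(\bl,\bn)\big)=\sum_i(H_iH_i'^*-b_i/b'_i)$. Therefore
\begin{align}
\prod_i\det G_i=\frac1\Omega,\qquad \det X_i=\frac1{\det G_i\det G'_i},\qquad \prod_i\br{X_i}=C\,\frac{\br{E(\sigma\bl,\bn)}}{\br{E(\bl,\bn)}}.
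\label{dets}
\end{align}
By (\ref{incr}), ${\sf R}(\zeta)=\br{E(\bl,\bn)}\prod_iP_i(\zeta_i)$ and ${\sf L}(\zeta)=\br{E(\sigma\bl,\bn)}\prod_i\widetilde P_i(\zeta_i)$, where
\begin{align}
\widetilde P_i(z)=\sum_R\Big(-\frac{q\kappa}z\Big)^m\det R\ g_m\Big\langle(1-q^{-1})RR^*+\frac{R^*H_i}{q\kappa}-\kappa RH_i'^*\Big\rangle,\qquad m=\rk R.
\label{Pt}
\end{align}
Here $R$ runs over the horizontal strips of colour $i-1$ removable from $\bl$. In view of (\ref{dets}) it suffices to prove
\begin{align}
P_i(\rho_i)=\det G_i\,\br{X_i}\,\widetilde P_i(h_i),\qquad P_i(q)=\det G'_i\,\br{X_i}\,\widetilde P_i(h'_i).
\label{local}
\end{align}

These are identities between rational functions, so we may give the parameters generic complex values with $|q|<1$. Multiply the identity ${\cal K}(H'_i-H_i,y;z)=P_i(\rho_iz)\varphi(\rho_iz)/\varphi(z)$ by $1-z$ and let $z\to1^-$. The right side tends to $P_i(\rho_i)\varphi(\rho_i)/\varphi(q)$.

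On the left, the only unbounded index is the new length $L$ of the first row of $\lambda^{(i)}$. Every other row of colour $i$ grows at most to the old length of the row above it. The boxes by which these rows fall short lie directly below a strip $R$ as in (\ref{Pt}). So the added strips $S$ correspond bijectively to the pairs $(L,R)$ with $L\ge\lambda^{(i)}_1$. With $\epsilon=b_iq^L$ and $n=\rk S$ we have
\begin{align}
S+\kappa R=\frac{H_i-\epsilon}{1-q}=\frac{h_i-\epsilon}{1-q}-\frac{G_i}q,\qquad \epsilon=h_iq^{n+m}.
\label{SR}
\end{align}
Substituting this gives
\[
(1-q^{-1})SS^*-SH_i^*=-\frac S\epsilon-\frac{\epsilon R^*}{q\kappa}+(1-q^{-1})RR^*+\frac{R^*H_i}{q\kappa}.
\]
Taking the determinant of (\ref{SR}) gives $\kappa^m\det S\det R\det G_i=h_i^{n+m}q^{(n+m)(n+m-1)/2}$. Hence, by (\ref{flip}),
\[
\frac{g_n}{\br{S/\epsilon}}=\Big(-\frac{q\kappa}{h_i}\Big)^m\frac{g_m\det R\,\det G_i}{\br{\epsilon S^*}}.
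\]
As $L\to\infty$ with $R$ fixed,
\[
\br{\epsilon S^*}\to\varphi(q),\qquad \br{\epsilon R^*/q\kappa}\to1,\qquad \br{(S+\kappa R)H_i'^*}\to\varphi(\rho_i)\br{X_i}.
\]
So the coefficient of the term $(L,R)$ converges to $\det G_i\br{X_i}\varphi(\rho_i)/\varphi(q)$ times the term $R$ of $\widetilde P_i(h_i)$. Abel's theorem gives the first formula in (\ref{local}).

For the second formula, invert all parameters in the first. We have $g_m^*=q^{m^2+m}g_m$. The characters in (\ref{P}) and (\ref{Pt}) have rank zero, and their determinants are $q^{m^2}\rho_i^{-m}$ and $q^{m^2}(h_ih'_i/q\kappa^2)^m(\det R)^{-2}$ respectively. So (\ref{flip}) gives, term by term, $P_i(\rho_i)^*=P_i(q)$ and $\widetilde P_i(h_i)^*=\widetilde P_i(h'_i)$. Finally $\big(\det G_i\br{X_i}\big)^*=\det G'_i\br{X_i}$ by (\ref{dets}). \qed

\paragraph{Proof of Theorem 10.} Fix degrees $K=(K_1,\dots,K_r)$. Let $\bmu_c$ run over the tuples of degree $K_c$ and framing $b_{c,i}$, with $\bmu_0,\bmu_{r+1}$ empty. Apply Lemma 15 to $(\bl,\bn)=(\bmu_a,\bmu_{a+1})$, multiply by
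\[
\prod_{c\ne a}\br{E(\bmu_c,\bmu_{c+1})}\Big/\prod_c\br{E(\bmu_c,\bmu_c)},
\]
and sum over all $\bmu_c$. The quantities $\Omega,\Omega',C,\rho,h,h'$ of the lemma depend only on $K$. It remains to show that ${\sf R}(\zeta)$ and ${\sf L}(\zeta)$ produce the coefficients of $x^K$ in $\widehat{\cal R}_a(\zeta)\Z$ and $\widehat{\cal L}_a(\zeta)\Z^{[a]}$.

The sum ${\sf R}(\zeta)$ runs over $\bl_c\prec\bmu_c$ with $c=a+1$. Use (\ref{adj}) to replace $D(\bl_c,\bmu_c)/\br{E(\bmu_c,\bmu_c)}$ by $U(\bl_c,\bmu_c)/\br{E(\bl_c,\bl_c)}$. Now fix $\bl_c$, which fixes $n_{c,i}=n_i(\bmu_c/\bl_c)$. The sum over $\bmu_c$ is a coefficient of (\ref{right}) with $\bn=\bmu_{c+1}$, so it equals
\[
\sum_{\bl_{c+1}\prec\bmu_{c+1}}\br{E(\bl_c,\bl_{c+1})}D(\bl_{c+1},\bmu_{c+1})\ W_c,\qquad
W_c=\prod_i\frac{(\rho_{c,i})_{n_{c,i}-n_{c+1,i-1}}}{(q)_{n_{c,i}-n_{c+1,i-1}}}\,\rho_{c,i}^{\,n_{c+1,i-1}}.
\]
Here $\rho_{c,i}=h_i(\bl_c)/h_i(\bmu_{c+1})$, and terms with a negative index are zero. The factor $D$ has moved one node to the right. Repeat this up to $c=r$, where $n_{r+1}=0$ because $\bmu_{r+1}$ is empty. The result is
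\[
\sum_{n_{a+1},\dots,n_r}Z_{K-n}\ \prod_i\zeta_i^{\,n_{a+1,i-1}}\prod_{c=a+1}^rW_c,\qquad \rho_{c,i}=\frac{h_{c,i}(K-n)}{h_{c+1,i}(K)},
\]
where $n_c=0$ for $c\le a$. By the $q$-binomial theorem this is the coefficient of $x^K$ in $\widehat{\cal R}_a(\zeta)\Z$.

The sum ${\sf L}(\zeta)$ runs over $\bl_a\prec\bmu_a$. It contains the factor $\br{E(\sigma\bl_a,\bmu_{a+1})}$ that distinguishes $\Z^{[a]}$ from $\Z$. Use (\ref{adj}) and (\ref{left}) for $c=a,a-1,\dots,1$ to move $\widetilde D$ to the left, ending with $n_0=0$. Writing $[z^m]$ for the coefficient of $z^m$, we get
\[
\sum_{n_1,\dots,n_a}Z^{[a]}_{K-n}\ \prod_i\zeta_{i+1}^{-n_{a,i}}\prod_{c=1}^a\big[z^{n_{c,i}-n_{c-1,i}}\big]\frac{\varphi\big(q\kappa\,h_{c,i}(K-n)\,z\big)}{\varphi\big(h_{c-1,i+1}(K)\,z\big)},
\]
where $n_c=0$ for $c>a$. This is the coefficient of $x^K$ in $\widehat{\cal L}_a(\zeta)\Z^{[a]}$. \qed

\paragraph{Proof of Theorem 12.} Take $r=1$ and $a=0$. Then ${\cal L}_0=1$ and $\widehat\Omega_0=1$, so Theorem 10 gives $\widehat{\cal R}_0(\rho_0)\Z=\widehat\Omega_1\widehat{\cal R}_0(q)\Z$. In the parameters of Definition 5, the coefficient of $x^K$ reads
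\[
\sum_{k+n=K}Z_k\prod_i\frac{(q^{\delta_i(k)}\bar d_i)_{n_i}}{(q)_{n_i}}\ \Big[\prod_i\big(q^{1-\delta_{i+1}(K)}\tau_i/d_i\big)^{n_i}-q^{|n|}\Omega(K)\Big]=0.
\]
We have $\Delta(K)-\Delta(k)=\sum_in_i\big(\delta_i(k)-\delta_{i+1}(K)\big)$. So the first term in the bracket is $\Omega(K)\Omega(k)^{-1}\prod_i(q^{1-\delta_i(k)}/d_i)^{n_i}$. Multiply by $\Omega(K)^{-1}\prod_i(d_ix_i/q)^{K_i}$ and sum over $K$. By (\ref{psi}) and the $q$-binomial theorem,
\[
\sum_kq^{-\Delta(k)/2}\psi_kx^k\prod_i\frac{\varphi(\bar d_ix_i)}{\varphi(q^{-\delta_i(k)}x_i)}=\sum_kq^{\Delta(k)/2}\psi_kx^k\prod_i\tau_i^{k_i}\frac{\varphi(q^{\delta_i(k)}d_i\bar d_ix_i)}{\varphi(d_ix_i)}.
\]
Dividing by $\prod_i\varphi(\bar d_ix_i)$ gives ${\cal A}_L^{-1}q^{-\Delta/2}\psi={\cal A}_C{\cal A}_Rq^{\Delta/2}{\sf T}\psi$, which is (\ref{glN}). \qed

\paragraph{Proof of Theorem 13.} The equivalence of the two Hamiltonians at $N=2$ is known \cite{I,III}. We go through it in order to match the parameters and the factor ${\cal G}$. Use the variables (\ref{dict}). Then $q^{\Delta/2}$ multiplies $\Lambda^jx^\delta$ by $q^{\delta^2/2}$, and ${\sf T}$ sends $(\Lambda,x)$ to $(\Lambda/t,x/tQ)$. If $\alpha_i$ is a constant multiple of $x_i$, then (cf.\ \cite{Sh,II})
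\begin{align}
q^{\Delta/2}\,\frac{x^\delta}{\varphi(\alpha_1)\varphi(\alpha_2)}=\frac{\varphi(-q^{1/2+\delta}\alpha_1)\,\varphi(-q^{1/2-\delta}\alpha_2)}{\varphi(\alpha_1\alpha_2)}\ q^{\delta^2/2}x^\delta.
\label{borel}
\end{align}
Indeed, the coefficient of $\alpha_1^m\alpha_2^n$ is the limiting $q$-Chu--Vandermonde sum \cite{GR}
\[
\frac1{(q)_m(q)_n}=\sum_j\frac{q^{(m-j)(n-j)}}{(q)_j(q)_{m-j}(q)_{n-j}}.
\]
The substitution $q\to q^{-1}$ takes $\varphi(z)$ to $1/\varphi(qz)$. From (\ref{borel}) and its image under this substitution we get
\[
{\cal A}_R\,q^{\Delta/2}=q^{\Delta/2}\,\frac{\varphi(q^{-1}d_1\bar d_1d_2\bar d_2x_1x_2)}{\prod_i\varphi(-q^{-1/2}d_i\bar d_ix_i)},\qquad
q^{\Delta/2}{\cal A}_L=\frac{\varphi(x_1x_2)}{\prod_i\varphi(-q^{1/2}x_i)}\ q^{\Delta/2}.
\]
Insert these into (\ref{glN}). Each $q^{\Delta/2}$ is $\widehat\gamma$ composed with the rescaling $x\to q^{-1/2}x$. Move both rescalings to the right and replace $\Lambda$ by $t\Lambda$. With (\ref{dict}) the result is
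\[
\psi(t\Lambda,x)={\cal B}_1\,\widehat\gamma\,{\cal A}_2\,\widehat\gamma\,{\cal B}_3\ \psi\Big(\Lambda,\frac x{tqQ}\Big),
\]
where
\[
{\cal B}_1^{-1}=\varphi(T_1tvx)\,\varphi(T_4tv\Lambda/x),\qquad {\cal B}_3^{-1}=\varphi(T_2Q^{-1}q^{-1}vx)\,\varphi(T_3Qqtv\Lambda/x).
\]
From $\Phi(z)=\varphi(z)\Phi(tz)$ and $tv^2=q$ we have ${\cal A}_1={\cal G}(t\Lambda/x)\,{\cal B}_1$ and ${\cal A}_3={\cal B}_3/{\cal G}(tqQ\Lambda/x)$. So Theorem 8 turns the last equation into (\ref{Sh}). \qed

\section{Conclusion}

Equation (\ref{Sh}) is the first non-abelian member of a family (\ref{closed}) that exists for every rank and every length of the quiver. The operators remain products of quantum dilogarithms throughout. The splitting into two halves, found in an example in \cite{Sh} and developed for $N=2$ in \cite{I,II}, has a counterpart in general: in (\ref{main}) the intermediate function is again an affine Laumon function, with rotated and shifted parameters. In the other direction, replacing $x_i$ by $x_i/d_i$ in Theorem 12 and letting $d_i\to\infty$, $\bar d_i\to0$ removes the matter. What remains is $\psi=q^{\Delta/2}\prod_i\varphi(x_i)^{-1}q^{\Delta/2}{\sf T}\psi$, the non-stationary affine Toda equation of \cite{Shi,DFK} in our normalization.

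All our statements are identities of formal series. As in \cite{Sh}, the block $\Psi$ is defined by its instanton expansion, and we neither use nor prove its equality with a Dotsenko--Fateev integral. We have identified $\Z$ with a degenerate $q$-Virasoro block only for $N=2$ and $r=1$. For longer quivers one expects a relation to blocks with several degenerate fields, which we have not established. It would also be useful to match the operators (\ref{RL}) with products of $R$-matrices, as was done for $r=1$ in \cite{II,III}.

\end{document}
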